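\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T_L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\wei}{\langle v\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Long-time error estimates for the Landau equation]{Spectral approximation of the homogeneous Landau equation: optimal error estimates over long times}
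\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Fourier--Galerkin scheme of Filbet, Gui and He for the spatially homogeneous Landau equation with Coulomb potential, on a box of size $L$ with frequency cutoff $N$. For data with $s\ge5$ derivatives and decay of order $m$, we bound the $L^2$ error on $[0,T]$ by $C(L^{7/2-m}+(L/N)^s)$, with $C$ independent of $T$, $L$ and $N$. The only conditions are $L\gtrsim\sqrt{1+\log T}$ and $N/L\gtrsim T^p$, where $p$ is an absolute constant. The earlier bound grew like $\exp(\kappa\sqrt L\,t)$ and required $N$ to be doubly exponential in $T$. We show that the two exponents and the condition on $L$ cannot be improved. In particular, the scheme is not accurate uniformly in time. It becomes so when it is stopped at a suitable time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

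Collisions between the charged particles of a plasma are modelled by the Landau equation. For a distribution $f(t,v)$, $v\in\R^3$, that does not depend on position, it reads
\begin{equation}\label{landau}
\pa_tf=\cQ(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where, in the Coulomb case,
\[
\cQ(g,h)=\na\cdot\big((a*g)\na h-(a*\na g)h\big),\qquad a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
A Fourier method for \eqref{landau} has to confine the velocities to a box and to keep finitely many modes. Our purpose is to find the size of the resulting error, and for how long it stays small.

\subsection{Brief review of earlier work}

The equation conserves the integrals of $f$ against $\chi=(1,v,|v|^2)$, and its equilibria are the Maxwellians. Stability near a Maxwellian was proved by Guo \cite{Guo}, and with polynomial weights by Carrapatoso and Mischler \cite{CM}. Rates of relaxation for large data are given in \cite{CDH}. Guillen and Silvestre \cite{GS} excluded blow-up by showing that the Fisher information decreases, and \cite{HJL} treats data with polynomial tails.

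The Fourier method for \eqref{landau} goes back to \cite{PRT}. Convergence of related methods was studied in \cite{FM,HQY} for the periodized Boltzmann equation, and in \cite{AGT,PG} for conservative schemes with hard potentials. The closest work is that of Filbet, Gui and He \cite{FGH}, who treat the Coulomb case. For $f_0\in H^s_m$ with $s\ge7$, $m>15/2$ and sufficiently many moments, they prove that the $L^2$ error on $[0,T]$ is at most
\begin{equation}\label{old}
C\Big(L^{-l'}e^{\kappa t}+(L/N)^{s-4}e^{\kappa\sqrt L\,t}\Big),\qquad 3<l'<m-\tfrac92,
\end{equation}
provided $L\ge Ce^{\kappa T}$ and $N/L\ge Ce^{\kappa\sqrt L\,T}$. Their computations for Maxwellian molecules show a much slower growth in time, and they suspect that \eqref{old} is not optimal.

Filtered versions of this scheme were later analysed for the Boltzmann equation in \cite{GHL,GH}, again on fixed time intervals. There, an approximation for all times is obtained by switching to the equilibrium at a large time. Gui and He \cite{GH} ask whether the switch can be removed, and what the best relation between the box and the number of modes is. We address the corresponding questions for the scheme of \cite{FGH}.

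\subsection{Notations and function spaces}

We write $\wei=(1+|v|^2)^{1/2}$, $B_r=\{|v|<r\}$ and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The $L^2$ norm and product are $\|\cdot\|$ and $\br{\cdot,\cdot}$. The weighted norms are $\|h\|_{L^q_k}=\|\wei^kh\|_{L^q}$ and $\|h\|^2_{H^j_k}=\sum_{|\alpha|\le j}\|\pa^\alpha h\|_{L^2_k}^2$.

\begin{hyp}\label{hyp}
The datum $f_0$ is nonnegative, $\int f_0\chi=\int\mu\chi$, and $f_0\in H^s_m\cap L^1_{26}$ for an integer $s\ge5$ and a real number $m\ge7$.
\end{hyp}

This is weaker than the assumption of \cite{FGH}, which requires a moment of order larger than $37$. The $L^1_{26}$ condition is automatic if $m\ge28$. Throughout the paper,
\[
l=m-\tfrac72 .
\]
Unless stated otherwise, the constants $c,C>0$ and those hidden in $\ls$ may depend on $s$, $m$, $f_0$ and the cutoff profile $\psi^1$ introduced below. They never depend on time, on the box or on the number of modes. The following bounds are proved in Section \ref{sec:exact}.

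\begin{prop}\label{prop:exact}
Under Assumption \ref{hyp}, the solution of \eqref{landau} is bounded in $H^s_m$ uniformly in time. With $\beta(t)=\|f(t)-\mu\|_{H^{s+1}_{m-3/2}}$, it satisfies
\[
\int_0^\infty\beta^2\,dt+\int_1^\infty\|f-\mu\|_{H^{s+2}}^2\,dt<\infty,\qquad \|f(t)-\mu\|_{L^2_6}\ls(1+t)^{-(m-6)/3}.
\]
\end{prop}

By interpolation, $f(t)\to\mu$ in $H^2_6$.

\subsection{Main results}

\subsubsection*{The truncated equation}
Fix a radial function $\psi^1\in C_c^\infty(B_1)$ with $\mathbf 1_{B_{1/2}}\le\psi^1\le1$. Put $\psi^r=\psi^1(\cdot/r)$ and $\psi=\psi^R$. Following \cite{FGH}, we first replace \eqref{landau} by
\begin{equation}\label{trunc}
\pa_tf^R=\psi\,\cQ(\psi f^R,\psi f^R),\qquad f^R|_{t=0}=\psi f_0 .
\end{equation}

\begin{thm}\label{thm:trunc}
Under Assumption \ref{hyp}, for $R\ge C$, equation \eqref{trunc} has a unique solution in $L^\infty(0,e^{cR^2};H^5)$. It is nonnegative and
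\[
\|f^R(t)-f(t)\|\le C\,R^{7/2-m}\qquad\text{for }0\le t\le e^{cR^2}.
\]
\end{thm}

\subsubsection*{The spectral method}
Let $L=2R$ and let $\TT$ be the torus $[-L,L]^3$. The operator $\cQ_\#$ is obtained from $\cQ$ by using periodic convolution with $a^L=a\mathbf 1_{B_L}$. It agrees with $\cQ$ on functions supported in $\overline B_R$. Let $P$ be the orthogonal projection on the modes $e^{i\pi k\cdot v/L}$ with $\max_j|k_j|<N$, and let $\Psi=P\psi P$. The scheme of \cite{FGH} is
\begin{equation}\label{scheme}
\pa_tf^{R,N}=\Psi\,\cQ_\#(\Psi f^{R,N},\Psi f^{R,N}),\qquad f^{R,N}|_{t=0}=P(\psi f_0).
\end{equation}
We have discarded the unpaired modes $k_j=-N$, which are kept in \cite{FGH}, so that the solution is real. We extend $f^{R,N}$ by zero outside the box.

\begin{thm}\label{thm:main}
There is an absolute constant $p$ with the following property. Under Assumption \ref{hyp}, there is $C$ such that, whenever $T\ge1$ and
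\begin{equation}\label{cond}
L\ge C\sqrt{1+\log T},\qquad N/L\ge C\,T^p,
\end{equation}
the solution of \eqref{scheme} exists on $[0,T]$ and
\begin{equation}\label{main}
\sup_{0\le t\le T}\|f^{R,N}(t)-f(t)\|_{L^2(\R^3)}\le C\Big[L^{7/2-m}+\Big(\frac LN\Big)^{s}\Big].
\end{equation}
\end{thm}

Compared with \eqref{old}, both exponents are better and the factors depending on time have disappeared. The box size $L$ and the resolution $N/L$ can be chosen independently, and the number of modes is polynomial in $T$.

One would like \eqref{main} to hold for all times. This is false, and the next theorem shows that the first condition in \eqref{cond} is the right one.

\begin{thm}\label{thm:sharp}
\textup{(i)} There is $\eps_0>0$ such that, for every $f_0$ satisfying Assumption \ref{hyp} and every $L\ge C$, there is a time $t_L\le e^{CL^2}$ with
\[
\liminf_{N\to\infty}\|f^{R,N}(t_L)-f(t_L)\|\ge\eps_0 .
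\]
\textup{(ii)} For $s\ge5$ and $m\ge28$, there is $f_0$ satisfying Assumption \ref{hyp} such that, for $L\ge C$ and some $t_L\le L^{10}$,
\[
\liminf_{N\to\infty}\|f^{R,N}(t_L)-f(t_L)\|\ge\frac{c\,L^{7/2-m}}{\log L},
\]
and such that $\|f^{R,N}(0)-f_0\|\ge c\,(L/N)^s/\log(N/L)$ whenever $L\ge C$ and $N/L\ge C$.
\end{thm}

A bound for all times is recovered by stopping the computation, a variant of the switch used in \cite{GHL,GH}.

\begin{cor}\label{cor}
Under Assumption \ref{hyp}, let $L\ge C$, $N/L\ge C$ and $T_*=\min\{e^{cL^2},(cN/L)^{1/p}\}$. Then
\[
\sup_{t\ge0}\|f^{R,N}(\min\{t,T_*\})-f(t)\|\le C\Big[L^{7/2-m}+\Big(\frac LN\Big)^{\min\{s,\frac{m-6}{3p}\}}\Big].
\]
In particular, the bound \eqref{main} holds for the stopped scheme for all times if $m\ge6+3ps$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $T=T_*$. For $t\ge T_*$, Proposition \ref{prop:exact} gives $\|f(t)-f(T_*)\|\ls T_*^{-(m-6)/3}$.
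\end{proof}

We do not know whether the second condition in \eqref{cond} can be relaxed to a logarithmic one. We have not optimized $p$, and the value given by the proof is large.

Three observations drive the proofs. First, although $f^R$ conserves nothing, $f^R/\psi$ conserves mass, momentum and energy. What is lost is stored near $|v|=R$, and the rate of this loss is exponentially small in $R^2$. Second, the linearized operator is dissipative, modulo its kernel, for the explicit weight $(\mu+\eps\nu)^{-1}$, where $\nu$ decays polynomially. This replaces the semigroup norm of \cite{CM}; weights joining a Maxwellian to a slower tail also appear in \cite{CM2}. Third, we compare the numerical solution with the solution of a \emph{forced} truncated equation, whose forcing removes the nondissipative part of the error equation. This is a nonlinear form of the splittings of Caflisch \cite{Caf} and of \cite{GMM}. A duality argument of Aubin--Nitsche type shows that the forcing is of higher order.

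Section \ref{sec:2} contains the estimates on the collision operator. Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} prove Theorems \ref{thm:trunc}, \ref{thm:main} and \ref{thm:sharp}. The results that we quote are stated in Appendix \ref{app}.

\section{Analytic results on the Landau equation}\label{sec:2}

\subsection{Bounds for the coefficients and for the operator}

Let $A[g]=a*g$ and $b[g]=\na\cdot A[g]=(-2z|z|^{-3})*g$. Then $\na\cdot b[g]=-8\pi g$ and
\[
\cQ(g,h)=\na\cdot(A[g]\na h-b[g]h)=A[g]:\na^2h+8\pi gh .
\]
We use the space $X=L^1_2\cap L^2_{7/2}$, which contains $L^2_4$, and the metric
\[
|\xi|_v^2=\wei^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad \wei^{-3}|\xi|^2\le|\xi|_v^2\le\wei^{-1}|\xi|^2 .
\]
Split $a=a'+a''$ with $a''=a\psi^1$. Correspondingly, $A=A'+A''$, $b'=\na\cdot A'$ and $b''=\na\cdot A''$.

\begin{lem}\label{lem:coef}
For $g\in X$,
\begin{gather}
|A[g]\xi\cdot\xi'|+|\pa_iA'[g]\xi\cdot\xi'|\ls\|g\|_X|\xi|_v|\xi'|_v,\label{c1}\\
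\wei^{-1}\big|\tr A[g]-2\wei^{-1}\textstyle\int g\big|+\big|b'[g]+2\wei^{-3}v\int g\big|+|\na b'[g]|\ls\wei^{-3}\|g\|_X,\label{c2}\\
\|\wei^{7/2}A''[g]\|_{H^2}\ls\|g\|_X,\qquad |b''[g](v)|\ls\|g\|_{L^6(v+B_1)}.\label{c3}
\end{gather}
If $g\ge0$, $\int g\ge1/2$ and $\|g\|_X\le M$, there are $\rho_1,c>0$ depending only on $M$ such that
\begin{equation}\label{c4}
A[g\mathbf 1_{B_{\rho_1}}]\xi\cdot\xi\ge c|\xi|_v^2 .
\end{equation}
\end{lem}

\begin{proof}
The kernel $a''$ has compact support and its Fourier transform is $O(\br\xi^{-2})$. Localizing on unit cubes gives the first bound in \eqref{c3}. The second is H\"older's inequality.

The function $a'(z)\xi\cdot\xi=(1-\psi^1(z))|z|^{-3}|z\times\xi|^2$ and its gradient in $z$ are $O(|\xi|_z^2)$. For $|v_*|\le|v|/2$ we have $|\xi|_{v-v_*}\ls\br{v_*}|\xi|_v$. In the remaining region, the Cauchy--Schwarz inequality gives
\[
\int_{|v_*|>|v|/2}\frac{|g(v_*)|}{|v-v_*|}\,dv_*\ls\wei^{-3}\|g\|_{L^2_{7/2}} .
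\]
Together with \eqref{c3} and polarization, this proves \eqref{c1}. The kernel of $\tr A$ is $2/|z|$, and that of $b'$ is smooth and equals $-2z|z|^{-3}$ for $|z|\ge1$. The same splitting, with the mean value theorem in the region $|v_*|\le|v|/2$, gives \eqref{c2}.

For \eqref{c4}, choose $\rho_1$ with $\int_{B_{\rho_1}}g\ge1/4$. The left side is at least
\[
c\wei^{-3}\int_{B_{\rho_1}}g(v_*)|(v-v_*)\times\xi|^2dv_* .
\]
This integral is at least $c|\xi|^2$, because the $L^2$ bound prevents $g$ from concentrating near a line. It is also at least $\frac18|v\times\xi|^2-C|\xi|^2$.
\end{proof}

We call $F$ \emph{elliptic} if $\|F\|_X\le C$ and $A[F]\xi\cdot\xi\ge c|\xi|_v^2$ on $\R^3$. By \eqref{c1}, this property is stable under small perturbations in $X$. A \emph{weight} is a smooth function $\omega>0$ with $|\na^i\omega|\ls\wei^{-i}\omega$ for $i=1,2$. We set
\[
\br{h,k}_\omega=\int hk\,\omega^2,\qquad \|h\|_\omega=\|\omega h\|,\qquad \|h\|_*^2=\int\big(|\na h|_v^2+\wei^{-3}h^2\big)\omega^2 .
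\]
To treat $\cQ$ and an adjoint operator together, we fix real numbers $a_1,a_2$ and put
\[
\cT_gh=\na\cdot(A[g]\na h)+a_1\,b[g]\cdot\na h+a_2\,gh .
\]
The choice $(a_1,a_2)=(-1,8\pi)$ gives $\cQ(g,h)$. The next lemma contains variants of the bounds in \cite{Guo,CM,FGH}.

\begin{lem}\label{lem:tri}
For any weight $\omega$ and any elliptic $F$,
\begin{align}
|\br{\cT_gh,h}_\omega|&\ls\|g\|_X\|h\|_*^2,\label{t0}\\
\br{\cT_Fh,h}_\omega&\le-c\|h\|_*^2+C\|\wei^{-3/2}h\|_\omega^2,\label{t1}\\
|\br{\cT_gh,k}_\omega|&\ls\|g\|_X\big(\|h\|_*+\|\wei^{-1/2}h\|_\omega\big)\|k\|_*,\label{t2}\\
|\br{\cT_{\pa_ig}h,k}_\omega|&\ls\|g\|_X\|h\|_*^{1/4}\big(\|h\|_*+\|\na h\|_*\big)^{3/4}\|k\|_*,\label{t3}\\
\|\wei^{1/2}\cT_gh\|_\omega&\ls\|g\|_X\big(\|h\|_*+\|\na h\|_*\big),\label{t4}\\
|\br{\cQ(g,h),k}_\omega|&\ls\|g\|_{L^2_1}\|\wei^{3/2}\omega h\|_{H^1}\|k\|_* .\label{t5}
\end{align}
\end{lem}

\begin{proof}
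Put $\hat h=\wei^{-3/2}\omega h$, so that $\|\hat h\|_{H^1}\ls\|h\|_*$ and $\|\hat h\|_{H^2}\ls\|h\|_*+\|\na h\|_*$. The principal part of $\br{\cT_gh,k}_\omega$ is
\[
-\int\omega^2A[g]\na h\cdot\big(\na k+2k\na\omega/\omega\big).
\]
It is controlled by \eqref{c1}, since $|\na\omega/\omega|_v\ls\wei^{-3/2}$. By \eqref{c3}, the terms containing $b''[g]$ and $g$ are at most $C\|g\|_X\|\hat h\|_{H^1}\|\hat k\|_{L^3}$, and $\|\hat k\|_{L^3}^2\ls\|\hat k\|\,\|k\|_*$. In the term containing $b'[g]$ we integrate by parts and use \eqref{c2}. If $k=h$, it becomes $-\frac{a_1}2\int h^2\na\cdot(\omega^2b'[g])=O(\|g\|_X\|\hat h\|^2)$. In general it is $O(\|g\|_X\|\wei^{-1/2}h\|_\omega\|k\|_*)$. This proves \eqref{t0}, \eqref{t1} and \eqref{t2}.

In \eqref{t3}, the terms containing $\pa_iA'[g]$ and $\pa_ib'[g]$ are $O(\|g\|_X\|h\|_*\|k\|_*)$ by \eqref{c1} and \eqref{c2}. For the others, we use that $\wei^3\pa_iA''[g]$ is bounded in $L^6$ and $\wei^3\pa_ib''[g]$ in $L^2$, and we integrate by parts in $\int\pa_ig\,hk\omega^2$. They are at most $C\|g\|_X(\|\hat h\|_{W^{1,3}}+\|\hat h\|_{L^\infty})\|k\|_*$. We conclude with the embedding $H^{7/4}\subset W^{1,3}\cap L^\infty$ and interpolation.

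For \eqref{t4}, expand the divergence. By \eqref{c1}, $|A[g]:\na^2h|\ls\|g\|_X\wei^{-1/2}\sum_i|\na\pa_ih|_v$. The lower order terms are handled by \eqref{c2}, \eqref{c3} and Sobolev's inequality. Finally, \eqref{t5} follows from the divergence form and from $\|A[g]\|_{L^\infty}+\|b[g]\|_{L^6}\ls\|g\|_{L^2_1}$.
\end{proof}

\subsection{Dissipativity and commutator estimates}

Let $\cL h=\cQ(\mu,h)+\cQ(h,\mu)$.

\begin{lem}\label{lem:lyap}
Let $\nu$ be a radial weight with $\nu(0)\ge1$, $\nu\ls\wei^{-5}$, and $v\cdot\na\nu\le-\nu$ for $|v|\ge1$. For small $\eps>0$, put $\omega=(\mu+\eps\nu)^{-1/2}$ and $\phi=\omega^2h$. Then, with $c,C$ independent of $\eps$,
\[
\br{\cL h,h}_\omega\le-c\eps\int\nu\big(|\na\phi|_v^2+\wei^{-3}\phi^2\big)+C\eps\Big|\int\mu\phi\chi\Big|^2 .
\]
Once $\eps$ is fixed, $\omega$ is a weight comparable to $\nu^{-1/2}$, and the first integral is comparable to $\|h\|_*^2$.
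\end{lem}

\begin{proof}
Since $h=\mu\phi+\eps\nu\phi$,
\[
\br{\cL h,h}_\omega=\br{\cL(\mu\phi),\phi}+\eps\br{\cQ(\mu,\nu\phi),\phi}+\eps\br{\cQ(\nu\phi,\mu),\phi}.
\]
Write $J=\int\mu\wei^{-1}\phi^2$. By Theorem \ref{thm:quoted}(4), the first term is nonpositive and is at most $-cJ+C|\int\mu\phi\chi|^2$. Integration by parts gives
\[
\br{\cQ(\mu,\nu\phi),\phi}=-\int\nu A[\mu]\na\phi\cdot\na\phi+\frac12\int\cQ(\mu,\nu)\phi^2 .
\]
For large $|v|$, \eqref{c1} and \eqref{c2} show that
\[
\cQ(\mu,\nu)=|v|^{-2}(v\cdot\na\nu)\tr A[\mu]+O(\wei^{-5}\nu)\le-\wei^{-3}\nu .
\]
Lastly,
\[
|\br{\cQ(\nu\phi,\mu),\phi}|\ls\|\nu\phi\|_{L^2_1}J^{1/2}\ls\Big(\int\nu\wei^{-3}\phi^2\Big)^{1/2}J^{1/2}.
\]
The last two terms of the decomposition therefore add up to at most $-c\eps\int\nu(|\na\phi|_v^2+\wei^{-3}\phi^2)+C\eps J$. A fraction of order $\eps$ of the first term absorbs $C\eps J$. The last assertion follows from $\mu+\wei|\na\mu|+\wei^2|\na^2\mu|\ls\nu$.
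\end{proof}

In the next lemma, $\psi$ is either $\psi^R$ or the constant $1$. Given $w$, $F$ and a weight $\omega$, set
\[
E_j=\sum_{|\alpha|\le j}\|\pa^\alpha w\|_\omega^2,\qquad D_j=\sum_{|\alpha|\le j}\|\psi\pa^\alpha w\|_*^2,\qquad M_j=1+\sum_{|\alpha|\le j}\|\pa^\alpha F\|_X .
\]
Let $Z_j=E_j^{1/2}(D_{j-1}+E_{j-1})^{1/2}$ if $\psi=\psi^R$, and $Z_j=0$ if $\psi=1$.

\begin{lem}\label{lem:reg}
If $F$ is elliptic and $j\ge1$, then
\begin{equation}\label{reg}
\sum_{|\alpha|\le j}\br{\pa^\alpha(\psi\cT_F(\psi w)),\pa^\alpha w}_\omega\le-cD_j+CM_{j-1}^8(D_{j-1}+Z_j).
\end{equation}
In particular, for every $t\ge0$, the left side is at most
\begin{equation}\label{reg2}
-cD_j+\frac{E_j}{2(1+t)}+C(1+t)M_{j-1}^{16}(D_{j-1}+E_{j-1}).
\end{equation}
\end{lem}

\begin{proof}
We take $\psi=\psi^R$; for $\psi=1$ only the first two cases below occur. Note that $E_{j-1}\le Z_j$. For $|\gamma|\le j$, moving one derivative past $\psi$ gives
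\[
\|\wei^{-3/2}\psi\pa^\gamma w\|_\omega^2\ls D_{j-1}+E_{j-1},
\]
where the last term is absent if $\psi=1$. Since $\psi\ge0$, we have $|\na\psi|^2\ls R^{-2}\psi$. Hence, for $|\gamma|\le j$,
\begin{equation}\label{glaeser}
R^{-1}\big\||\na\psi|\pa^\gamma w\big\|_\omega^2\ls R^{-3}\int\psi|\pa^\gamma w|^2\omega^2\ls Z_j .
\end{equation}
Consider a product $h=\pa^{\gamma}\psi\,\pa^{\gamma'}w$ with $\gamma\ne0$. If $|\gamma|+|\gamma'|\le j$, then \eqref{glaeser} gives $\|h\|_*^2+\|\wei^{-1/2}h\|_\omega^2\ls Z_j$. If $|\gamma|+|\gamma'|\le j-1$, then $\|h\|_*^2\ls E_{j-1}$.

By Leibniz' rule, the left side of \eqref{reg} is a combination of terms
\[
\br{\pa^{\alpha_1}\psi\;\cT_{\pa^{\alpha_2}F}h,\pa^\alpha w}_\omega,\qquad h=\pa^{\alpha_3}\psi\,\pa^{\alpha_4}w,\qquad \alpha_1+\alpha_2+\alpha_3+\alpha_4=\alpha .
\]
There are five cases.
\begin{enumerate}
\item If $\alpha_4=\alpha$, then \eqref{t1} gives $-c\|\psi\pa^\alpha w\|_*^2+C(D_{j-1}+Z_j)$.
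\item If $\alpha_1=0$ and $\alpha_2\ne0$, then \eqref{t3} gives $CM_{j-1}(D_{j-1}+Z_j)^{1/8}(D_j+Z_j)^{7/8}$.
\item If $\alpha_1=\alpha_2=0$ and $\alpha_3\ne0$, then \eqref{t2} gives $CZ_j^{1/2}D_j^{1/2}$.
\item If $|\alpha_1|=1$, then \eqref{t4} and \eqref{glaeser} give $CM_{j-1}(D_j+Z_j)^{1/2}Z_j^{1/2}$.
\item If $|\alpha_1|\ge2$, then \eqref{t4} gives $CM_{j-1}(D_{j-1}+E_{j-1})^{1/2}E_j^{1/2}=CM_{j-1}Z_j$.
\end{enumerate}
Young's inequality yields \eqref{reg}, and then \eqref{reg2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}\label{sec:exact}

Let $h=f-\mu$. Theorem \ref{thm:quoted}(3), with $\ell=26$ and $\varrho=7/2$, gives by interpolation $\|h\|_{L^1_{16}}\ls(1+t)^{-3/52}$. Since $f$ is bounded in $L^3$,
\[
\|h\|_X\ls\|h\|_{L^2_4}\le\|h\|_{L^1_{16}}^{1/4}\|h\|_{L^3}^{3/4}
\]
is bounded and tends to zero. In particular, $f(t)$ is elliptic uniformly in $t$. By Theorem \ref{thm:quoted}(1), it remains to prove a priori estimates for
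\[
\pa_th=\cQ(f,h)+\cQ(h,\mu)=\cL h+\cQ(h,h).
\]

Take $k\in\{6,m\}$ and $\nu=\wei^{-2k}$ in Lemma \ref{lem:lyap}. Since $\int h\chi=0$,
\[
\Big|\int\mu\phi\chi\Big|^2=\eps^2\Big|\int\nu\phi\chi\Big|^2\ls\eps^2\int\nu\wei^{-3}\phi^2 .
\]
For small $\eps$ this gives $\br{\cL h,h}_\omega\le-c\|h\|_*^2$. By \eqref{t0}, we obtain $\ddt\|h\|_\omega^2\le-c\|h\|_*^2$ for large $t$. On bounded intervals, \eqref{t1} and \eqref{t5} give $\ddt\|h\|_\omega^2+c\|h\|_*^2\ls\|h\|_\omega^2$.

With $k=m$, $w=h$ and $\psi=1$, it follows that $E_0$ is bounded and that $D_0$ is integrable on $(0,\infty)$. With $k=6$, we use $\|h\|_*\gtrsim\|h\|_{L^2_{9/2}}$ and interpolate with $L^2_m$. This gives $\ddt\|h\|_\omega^2\le-c\|h\|_\omega^{2+3/(m-6)}$ for large $t$, and hence the stated decay.

Return to $k=m$. For $j\ge1$, \eqref{t5} bounds the contribution of $\cQ(h,\mu)$ to $E_j'$ by $CD_{j-1}^{1/2}D_j^{1/2}$. Lemma \ref{lem:reg} then gives
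\[
E_j'+cD_j\ls(1+E_{j-1})^4D_{j-1}.
\]
By induction, $E_s$ is bounded and $D_s\gtrsim\beta^2$ is integrable. In particular $h(t_1)\in H^{s+1}_4$ for some $t_1\in(0,1)$. The same inequality with $j=s+1$ and $\omega=\wei^4$, integrated from $t_1$, gives the bound in $L^2(1,\infty;H^{s+2})$. \qed

\section{Proof of Theorem \ref{thm:trunc}: analysis of the truncated equation}\label{sec:3}

\subsection{The forced equation and its conservation laws}

In view of Section \ref{sec:4}, we allow a forcing $S\in L^\infty(0,T;H^5)$ supported in $\overline B_{R+1}$:
\begin{equation}\label{forced}
\pa_t\bar f=\psi\big(\cQ(F,F)+S\big),\qquad F=\psi\bar f,\qquad \bar f|_{t=0}=\psi f_0 .
\end{equation}
Local existence and uniqueness in $H^5$ hold from any datum for which $F$ is elliptic. Indeed, freeze the first argument of $\cQ$ and solve the linear equation by vanishing viscosity. Lemma \ref{lem:reg} bounds the iterates in $H^5$ for a short time, and \eqref{t1} and \eqref{t5} give a contraction in $L^2$. The solution continues as long as it stays bounded in $H^5$ and $F$ stays elliptic.

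Define
\begin{equation}\label{defu}
u(t)=f_0+\int_0^t\big(\cQ(F,F)+S\big).
\end{equation}
Then $\bar f=\psi u$ and $F=\psi^2u$. Since $\int\cQ(F,F)\chi=0$ whatever the sign of $F$,
\begin{equation}\label{cons}
\int u(t)\chi=\int f_0\chi+\int_0^t\!\!\int S\chi .
\end{equation}
The functions $u$ and $F$ have the same sign where $F\ne0$, and $\cQ(F,F)=0$ almost everywhere on $\{F=0\}$. If $A[F]\ge0$, Kato's inequality therefore gives $\pa_t|u|\le\cQ(F,|F|)+|S|$. Thus, for smooth bounded $\eta\ge0$,
\begin{equation}\label{kato}
\ddt\int|u|\eta\le\int|F|\big(A[F]:\na^2\eta+2b[F]\cdot\na\eta\big)+\int|S|\eta .
\end{equation}

From now on, $\omega$ is the weight of Lemma \ref{lem:lyap} associated with
\[
\nu=\wei^{-8}+\frac{R\,\wei^{-6}}{R^2+|v|^2},
\]
and $\|h\|_{j,\omega}^2=\sum_{|\alpha|\le j}\|\pa^\alpha h\|_\omega^2$. The hypotheses of that lemma hold uniformly in $R\ge1$, and $\int\nu\wei^4\ls1$. Hence
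\begin{equation}\label{weight}
\wei^{7/2}\ls\omega\ls\wei^4,\qquad \|h\|_X\ls\|h\|_\omega,\qquad \omega\ls R^{-l}\wei^m\ \text{ for }|v|\ge R/4 .
\end{equation}
The dependence of $\nu$ on $R$ is what allows us to reach the exponent $l$ itself.

Let $\zeta=\psi^{R/2}$, so that $\psi=1$ near the support of $\zeta$. We write
\[
g=\bar f-\zeta f,\qquad Y=u-\zeta f-(1-\zeta)f_0 .
\]
The symbol $\star$ denotes an absolute positive exponent, which may change from line to line.

\begin{prop}\label{prop:forced}
There are $c_1,\sigma_0>0$ with the following property. Let $R\ge C$ and $T\le e^{c_1R^2}$. Assume that $\sigma:=\int_0^T\|S\|_{5,\omega}\,dt\le\sigma_0$, and put $\delta=R^{-l}+\sigma$. Then \eqref{forced} has a unique solution in $L^\infty(0,T;H^5)$. The function $F$ is elliptic, $\int F\ge1/2$, and on $[0,T]$
\[
\|g\|_\omega\ls\delta,\qquad \|g\|_{5,\omega}+\|Y\|_{H^4}\ls\delta(1+t)^\star,\qquad \|F_-\|_{L^1}+\|F_-\|_{L^\infty}\ls\sigma .
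\]
\end{prop}

Theorem \ref{thm:trunc} is the case $S=0$, since $\|(1-\zeta)f\|\ls R^{-m}$. The rest of this section proves the proposition.

\subsection{Distance to the family of Maxwellians}

For small $\theta\in\R^5$, let $\mu_\theta$ be the Maxwellian with $\int\mu_\theta\chi=\int\mu\chi+\theta$, and let $\Gamma_\theta=\zeta(\mu_\theta-\mu)$. If $\|g\|_\omega$ is small, the function $\theta\mapsto\|g-\Gamma_\theta\|_\omega$ has a unique minimizer $\theta(t)$ near $0$. It is a $C^1$ function of $g$, and $|\theta|\ls\|g\|_\omega$. Put
\[
\tilde g=g-\Gamma_\theta,\qquad G=\psi\tilde g,\qquad V=\zeta f+\Gamma_\theta,\qquad \cE=\|\tilde g\|_\omega^2,
\]
so that $F=V+G$. We work on the maximal interval on which
\begin{equation}\label{boot}
\|g(t)\|_\omega\le\eps_1,\qquad \int_0^t\|G\|_*^2\le1,
\end{equation}
where $\eps_1$ is a small constant. On this interval $F-f=\psi g-(1-\zeta)f$ is small in $X$. Hence $F$ is elliptic and $\int F\ge1/2$.

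By minimality, $\br{\tilde g,\zeta\pa_\theta\mu_\theta}_\omega=0$. This has two consequences. First, the derivatives $\pa_\theta\mu_\theta$ at $\theta=0$ span the components of $\mu\chi$, so $\phi=\omega^2G$ satisfies
\begin{equation}\label{orth}
\Big|\int\mu\phi\chi\Big|\ls\big(|\theta|+e^{-cR^2}\big)\|G\|_* .
\end{equation}
Second, $\theta'$ does not contribute to $\cE'$:
\[
\tfrac12\cE'=\br{\cQ(F,G)+\cQ(G,V)+\cR_1+\cR_2+S,\;G}_\omega .
\]
Here
\begin{align*}
\cR_1&=\cQ(\zeta f,\zeta f)-\zeta\cQ(f,f)=-\cQ((1-\zeta)f,\zeta f)+\cR_0,\\
\cR_0&=2A[f]\na\zeta\cdot\na f+f\,A[f]:\na^2\zeta,\\
\cR_2&=\cQ(\zeta(f-\mu),\Gamma_\theta)+\cQ(\Gamma_\theta,\zeta(f-\mu))+\cQ(\zeta\mu_\theta,\zeta\mu_\theta)-\cQ(\zeta\mu,\zeta\mu).
\end{align*}

To estimate the linear terms, write
\[
\cQ(F,G)+\cQ(G,V)=\cL G+\cQ(F-\mu,G)+\cQ(G,V-\mu).
\]
If $t_0$ and $R$ are large and $\eps_1$ is small, then $\|F-\mu\|_X+\|V-\mu\|_{H^1_{11/2}}$ is small for $t\ge t_0$. Lemma \ref{lem:lyap}, \eqref{orth}, \eqref{t0} and \eqref{t5} then bound the contribution of these terms by $-c\|G\|_*^2$. For $t\le t_0$, \eqref{t1} and \eqref{t5} bound it by $-c\|G\|_*^2+C\cE$.

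We turn to the residuals. Since $\zeta$ is radial, $|\na\zeta|_v\ls R^{-5/2}$. By \eqref{c1}, for $|\alpha|\le5$,
\[
|\pa^\alpha\cR_0|\ls R^{-3}\mathbf 1_{\{R/4\le|v|\le R/2\}}\sum_{|\gamma|\le6}|\pa^\gamma f| .
\]
With \eqref{weight}, this gives
\begin{equation}\label{R0}
\|\wei^{3/2}\pa^\alpha\cR_0\|_\omega\ls R^{-l}\beta+e^{-cR^2}.
\end{equation}
The norm $\|(1-\zeta)f\|_{L^2_1}$ obeys the same bound. The last two terms of $\cR_2$ are $O(e^{-cR^2})$, because Maxwellians are equilibria. Using \eqref{t5} and $m-\frac32\ge\frac{11}2$, we find
\[
|\br{\cR_1+\cR_2,G}_\omega|\ls\big((R^{-l}+|\theta|)\beta+e^{-cR^2}\big)\|G\|_* .
\]
Altogether,
\begin{equation}\label{energy}
\cE'+c\|G\|_*^2\ls\mathbf 1_{\{t\le t_0\}}\cE+(R^{-2l}+|\theta|^2)\beta^2+e^{-cR^2}+\|S\|_\omega\cE^{1/2}.
\end{equation}

\subsection{Control of the escaping mass}

We now estimate $\theta$. In \eqref{kato}, take $\eta=y/(1+y)$ with $y=e^{\vartheta(|v|^2-R^2/4)}$ and $\vartheta>0$ small. Since $\eta$ is a concave function of $y$,
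\[
A[F]:\na^2\eta+2b[F]\cdot\na\eta\le\frac{\vartheta y}{(1+y)^2}\,\Xi_\vartheta,
\]
where
\begin{equation}\label{Xi}
\Xi_\vartheta=2\tr A[F]+4b[F]\cdot v+4\vartheta A[F]v\cdot v .
\end{equation}
By \eqref{c3} and \eqref{weight}, $|b''[F]|\le|b''[V]|+|b''[G]|\ls\wei^{-3}+\wei^{-2}\|G\|_*$. With \eqref{c1} and \eqref{c2}, we obtain
\[
\wei\,\Xi_\vartheta\le-4\int F+C\vartheta+C\wei^{-1}+C\|G\|_* .
\]
Fix $\vartheta$ small and $\rho_0$ large. Then $\Xi_\vartheta\le C\|G\|_*^2+C\mathbf 1_{B_{\rho_0}}$. Since $y\le e^{-cR^2}$ on $B_{R/4}$ and $|F|\le|u|$,
\[
\ddt\int|u|\eta\ls\|G\|_*^2\int|u|\eta+e^{-cR^2}+\int|S|\eta .
\]
We have $R^2\int f_0\eta\ls R^{-l}$ and $R^2\eta\ls\wei^2$. If $c_1$ is small, \eqref{boot} and Gronwall's lemma give $R^2\int|u|\eta\ls\delta$. Now $\eta\ge1/2$ for $|v|\ge R/2$, and $u=f_0+\int_0^tS$ for $|v|>R$. Therefore
\[
\int(1-\psi^2)|u|\wei^2\ls\delta .
\]
The conservation laws for $f$ and \eqref{cons} yield
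\[
\int(\Gamma_\theta+G)\chi=\int(1-\zeta)f\chi-\int(1-\psi^2)u\chi+\int_0^t\!\!\int S\chi=O(\delta).
\]
Since $\int\Gamma_\theta\chi=\theta+O(e^{-cR^2})$ and $\|G\|_X\ls\cE^{1/2}$, we conclude that $|\theta|\ls\cE^{1/2}+\delta$.

We insert this in \eqref{energy}. The function $\beta^2$ is integrable, $\cE(0)\ls R^{-2l}$, and $Te^{-cR^2}\ls R^{-2l}$ for small $c_1$. Hence
\begin{equation}\label{closed}
\cE+|\theta|^2+\int_0^t\|G\|_*^2\ls\delta^2 .
\end{equation}
Thus $\|g\|_\omega\ls\delta$. For large $R$ and small $\sigma_0$, the inequalities \eqref{boot} are strict.

\subsection{Regularity and the negative part}

The function $g$ solves
\[
\pa_tg=\psi\cQ(F,\psi g)+\cQ(F-f,\zeta f)+\cR_0+\psi S .
\]
We apply Lemma \ref{lem:reg} with $w=g$. By \eqref{closed}, $E_0+\int_0^tD_0\ls\delta^2(1+t)$. For $1\le j\le5$ we have $E_j(0)\ls\delta^2$, $M_{j-1}\ls1+E_{j-1}^{1/2}$ and
\[
\sum_{|\gamma|\le j-1}\|\pa^\gamma(F-f)\|_X\ls E_{j-1}^{1/2}+\delta .
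\]
The second and third terms of the equation are supported where $\psi=1$. For the second, we use \eqref{t3} when $j$ derivatives fall on $F-f$, and \eqref{t5} otherwise. For the third we use \eqref{R0}. Their contribution to $E_j'$ is at most $C(E_{j-1}^{1/2}+\delta)(1+\beta)D_j^{1/2}$. By \eqref{reg2},
\begin{align*}
E_j'+cD_j\le{}&\frac{E_j}{1+t}+C(1+t)(1+E_{j-1})^8(D_{j-1}+E_{j-1})\\
&+C(E_{j-1}+\delta^2)(1+\beta)^2+C\|S\|_{5,\omega}E_j^{1/2}.
\end{align*}
By induction on $j$, $E_5+\int_0^tD_5\ls\delta^2(1+t)^\star$. In particular, the solution exists and satisfies \eqref{boot} on all of $[0,T]$.

Next, $Y(0)=0$ and $\pa_tY=\cQ(F,\psi g)+\cQ(F-f,\zeta f)+\cR_0+S$. The bound on $Y$ follows from \eqref{R0} and from
\[
\|\cQ(h_1,h_2)\|_{H^4}\ls\|h_1\|_{H^4_1}\|h_2\|_{H^6},\qquad \|\psi g\|_{H^6}^2\ls D_5+E_5 .
\]

Finally, \eqref{cons} and \eqref{kato} with $\eta=1$ give $\int F_-\le\int u_-\le\int_0^t\|S\|_{L^1}$. Since $\pa_tF\ge\psi^2(A[F]:\na^2F+S)$, the maximum principle gives $F\ge-\int_0^t\|S\|_{L^\infty}$. This proves Proposition \ref{prop:forced}. \qed

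\section{Proof of Theorem \ref{thm:main}: analysis of the spectral method}\label{sec:4}

In this section functions are defined on $\TT$. A function supported in $B_L$ is identified with its periodic extension. We set
\[
K=N/L,\qquad \delta=R^{-l}+K^{-s},\qquad \lambda=\min\{\delta,K^{-5/2}\},
\]
so that
\begin{equation}\label{lambda}
K^{-s}\le\lambda,\qquad K^{-3}\delta\le K^{-1/2}\lambda,\qquad K^2\lambda\le K^{-1/2}.
\end{equation}
The first condition in \eqref{cond} ensures that $T\le e^{c_1R^2}$. Finitely many powers $T^\star$ will appear, and none of their exponents depends on $p$. The second condition in \eqref{cond} is used only to make $T^\star K^{-1/12}$ small for each of them.

\subsection{Bounds for the periodic operator}

We shall use repeatedly that
\[
\|(I-P)w\|_{H^i}\ls K^{i-j}\|w\|_{H^j}\quad(i\le j),\qquad \|Pw\|_{H^j}\ls K^j\|w\|\quad(j\ge0).
\]
Low frequencies are measured by
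\[
\|w\|_-=\|(L^{-2}-\Delta)^{-1/2}w\|,\qquad [w]=\|w\|+\|w\|_- .
\]
The norm $\|\cdot\|_-$ is dual to $\|\na\varphi\|+L^{-1}\|\varphi\|$, up to constants. Hence $P$ and multiplication by $\psi$ are bounded for it, uniformly in $L$. Moreover $\|\na\cdot J\|_-\le\|J\|$. By Hardy's inequality, $\|\wei^{-1}\varphi\|\ls\|\na\varphi\|+L^{-1}\|\varphi\|$, and so $\|w\|_-\ls\|\wei w\|$.

Let $A_\#[w]=a^L*w$, $b_\#=\na\cdot A_\#$ and $c_\#=-\na\cdot b_\#$. Then
\[
\cQ_\#(w,h)=\na\cdot(A_\#[w]\na h-b_\#[w]h)=A_\#[w]:\na^2h+c_\#[w]h .
\]
Since $a(z)z=0$, we have $c_\#[w]=8\pi(w-\langle w\rangle_L)$, where $\langle w\rangle_L(v)$ is the mean of $w$ over the sphere of centre $v$ and radius $L$. With $x=L|\xi|$, the eigenvalues of $\widehat{a^L}(\xi)$ are
\[
\frac{8\pi}{|\xi|^2}\Big(1-\frac{\sin x}x\Big)\qquad\text{and}\qquad\frac{4\pi}{|\xi|^2}\Big(\frac{\sin x}x-\cos x\Big);
\]
see \cite[Appendix C]{FGH}. Thus $|\widehat{a^L}(\xi)|\ls(L^{-2}+|\xi|^2)^{-1}$.

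\begin{lem}
For $0<r\le1$,
\begin{gather}
\|A_\#[w]\|_{L^\infty}+\|w\|_{H^{-1}}\ls r[w]+r^{-5}\|w\|_{H^{-3}},\label{p1}\\
[\cQ_\#(w,w)]\ls[w]\,\|w\|_{H^2}.\label{p2}
\end{gather}
\end{lem}

\begin{proof}
Split the Fourier series of $A_\#[w]$ according to whether $(L^{-2}+|\xi|^2)^{1/2}$ is below $r^2$, above $r^{-2}$, or in between. By the Cauchy--Schwarz inequality, the three parts are bounded by $Cr\|w\|_-$, $Cr\|w\|$ and $Cr^{-5}\|w\|_{H^{-3}}$. The bound on $\|w\|_{H^{-1}}$ follows by splitting at $|\xi|=r^{-2}$. For \eqref{p2}, use the two forms of $\cQ_\#$, the embedding $H^2\subset L^\infty$, and $\|A_\#[w]\|_{L^\infty}+\|b_\#[w]\|+\|c_\#[w]\|\ls[w]$.
\end{proof}

\subsection{Decomposition of the numerical solution}

Suppose for the moment that a forcing $S$, supported in $\overline B_{R+1}$, is given on an initial segment of $[0,T]$, with
\begin{equation}\label{Ssmall}
\|S(t)\|_{5,\omega}\le\lambda/T .
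\end{equation}
All estimates below are on this segment. Let $\bar f$, $F$ and $Y$ be given by Proposition \ref{prop:forced}, which applies with $\sigma\le\lambda$. Then
\begin{equation}\label{Fbounds}
\begin{gathered}
\|A_\#[F_+]\|_{L^\infty}\ls1,\qquad \|A_\#[F_-]\|_{L^\infty}+\|F_-\|_{L^\infty}\ls\lambda,\\
\|F\|_{5,\omega}+\|A_\#[F]\|_{W^{2,\infty}}\ls(1+t)^\star .
\end{gathered}
\end{equation}
We split the linearized operator as $\cQ_\#(F,\cdot)+\cQ_\#(\cdot,F)=\cB+\cK$, where
\[
\cB w=\cQ_\#(F,w)-4\pi Fw,\qquad \cK w=A_\#[w]:\na^2F+(c_\#[w]+4\pi w)F .
\]

The operator $\cB$ is dissipative up to a small error. Indeed,
\[
\br{\cB w,w}=-\int A_\#[F]\na w\cdot\na w-4\pi\int\langle F\rangle_L\,w^2 .
\]
Let $\cD(w)=\int A_\#[F_+]\na w\cdot\na w$. By \eqref{lambda} and \eqref{Fbounds}, every $W$ in the range of $P$ satisfies
\begin{equation}\label{B}
\br{\cB W,W}\le-\cD(W)+CT^{-1}\|W\|^2,\qquad \|\cB W\|_-\ls\cD(W)^{1/2}+T^\star\|W\| .
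\end{equation}

The operator $\cK$ takes values in functions supported in $\overline B_R$. We measure it with
\[
\mathcal N(\varphi)=\|\wei^{-3/2}\varphi\|_{H^1(B_{R+1})},\qquad \|\Sigma\|_\dagger=\sup_{\mathcal N(\varphi)\le1}\br{\Sigma,\varphi}.
\]
For large $R$, \eqref{c4} applied to $F_+$ gives $\mathcal N(\varphi)\ls\cD(\varphi)^{1/2}+\|\varphi\|$. Hardy's inequality gives $\|\Sigma\|_-\ls\|\Sigma\|_\dagger$. Let $\cM$ be the convolution with a standard even mollifier supported in $B_{1/\kappa}$, where $\kappa\ge1$ will be chosen later. Then
\begin{gather}
\|\cK w\|_\dagger\ls T^\star\big(r[w]+r^{-5}\|w\|_{H^{-3}}\big),\label{K1}\\
\kappa\|(I-\cM)\cK w\|_\dagger+\kappa^{-5}\|\cM\cK w\|_{5,\omega}\ls T^\star[w].\label{K2}
\end{gather}
To prove \eqref{K1}, use \eqref{p1} together with $\|F\varphi\|_{H^1}+\|\varphi\na^2F\|_{L^1}\ls T^\star\mathcal N(\varphi)$. To prove \eqref{K2}, use $\|\cK w\|_\omega\ls T^\star[w]$ and $\|\wei^{-3/2}(I-\cM)\varphi\|_{L^2(B_R)}\ls\kappa^{-1}\mathcal N(\varphi)$.

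The periodic counterpart of $u$ is $U=\zeta f+(\psi^{2R}-\zeta)f_0+Y$. It satisfies
\[
\pa_tU=\cQ_\#(F,F)+S,\qquad \psi U=\bar f,\qquad \|U-\zeta f\|_{H^4}\ls\delta(1+t)^\star .
\]
The consistency error is
\[
e=\Psi^2U-F=-(I-P)\psi P\psi PU-\psi(I-P)\psi PU-\psi^2(I-P)U .
\]
For $i\le2$ and $j\ge s$, we have $\|e\|_{H^i}\ls K^{i-j}\|f\|_{H^j}+K^{i-4}\delta(1+t)^\star$, and $[e]$ obeys the bound for $i=0$. Proposition \ref{prop:exact}, with $j=s,s+1,s+2$, and \eqref{lambda} give
\begin{equation}\label{e}
\begin{gathered}
\sup_t\big([e]+K^{-2}\|e\|_{H^2}\big)+\|e\|_{L^2(0,1;H^1)}\ls\lambda,\\
\|e\|_{L^2(1,T;H^1)}+\big\|[e]\big\|_{L^2(0,T)}\ls T^\star K^{-1/2}\lambda .
\end{gathered}
\end{equation}

We define $w_1$ and $w_2$, in the range of $P$, by ordinary differential equations. With $W_i=\Psi w_i$ and $H=W_1+W_2+e$, they are
\begin{align}
\pa_tw_1&=\Psi\cB(W_1+e),&w_1(0)&=P\psi(I-P)U(0),\label{w1}\\
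\pa_tw_2&=\Psi\big(\cB W_2+\Sigma+\cQ_\#(H,H)\big),&w_2(0)&=0,\label{w2}
\end{align}
where $\Sigma=(I-\cM)\cK W_2+\cK(W_1+e)$. The function $\tilde f=\Psi U+w_1+w_2$ satisfies $\Psi\tilde f=F+H$. Adding the three equations, we obtain
\begin{equation}\label{almost}
\pa_t\tilde f=\Psi\cQ_\#(\Psi\tilde f,\Psi\tilde f)+\Psi(S-\cM\cK W_2),\qquad \tilde f(0)=P(\psi f_0).
\end{equation}
So $\tilde f$ is the numerical solution if $S=\cM\cK W_2$.

\subsection{Error estimates}

The part $w_1$ has the size of the projection error, but it is smaller in a weak norm.

\begin{lem}\label{lem:w1}
We have $\|w_1\|\ls\lambda$, $\ [W_1]\ls T^\star\lambda$ and $\|W_1\|_{H^{-3}}\ls T^\star K^{-1/2}\lambda$.
\end{lem}

\begin{proof}
Write $\cB e=\na\cdot(A_\#[F]\na e)-b_\#[F]\cdot\na e+(c_\#[F]-4\pi F)e$. By \eqref{Fbounds},
\[
|\br{\cB e,W_1}|\ls\|e\|_{H^1}\big(\cD(W_1)^{1/2}+(1+t)^\star\|W_1\|\big).
\]
Testing \eqref{w1} with $w_1$ and using \eqref{B}, we get
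\[
\ddt\|w_1\|^2+\cD(W_1)\ls T^{-1}\|w_1\|^2+\|e\|_{H^1}^2+(1+t)^\star\|e\|_{H^1}\|w_1\| .
\]
We have $[w_1(0)]\ls K^{-s}$, and $\int(1+t)^\star\|e\|_{H^1}dt\ls\lambda$ by \eqref{e}. Hence $\|w_1\|^2+\int_0^t\cD(W_1)\ls\lambda^2$. Integrating $\pa_tW_1=\Psi^2\cB(W_1+e)$ in the norm $\|\cdot\|_-$, with \eqref{B} and $\|\cB e\|_-\ls T^\star\|e\|_{H^1}$, gives the second bound.

For the third, fix a time $t_1$ and a function $\varphi_1$ with $\|\varphi_1\|_{H^3}\le1$. Solve backwards
\[
-\pa_t\varphi=\psi\cB^*(\psi\varphi),\qquad \varphi(t_1)=\varphi_1,
\]
where $\cB^*\varphi=\na\cdot(A_\#[F]\na\varphi)+b_\#[F]\cdot\na\varphi-4\pi F\varphi$. The function $(1-\psi^{2R})\varphi$ is constant in time. The function $\psi^{2R}\varphi$ solves the same equation on $\R^3$, with $\cB^*$ replaced by $\cT_F$ and $(a_1,a_2)=(1,-4\pi)$. For this choice $\br{\cT_Fh,h}=-\int A[F]\na h\cdot\na h$. With the weight $1$, it follows that $E_0+\int D_0\ls T$. Then \eqref{reg2} for $j=1,2,3$ gives $\|\varphi(t)\|_{H^3}\ls T^\star$ on $[0,t_1]$.

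Since $W_1=P\psi w_1$,
\begin{align*}
\ddt\br{w_1,\varphi}={}&\br{W_1+e,\cB^*(\Psi\varphi-\psi\varphi)}+\br{e,\cB^*(\psi\varphi)}\\
&-\br{\psi w_1,(I-P)\cB^*(\psi\varphi)} .
\end{align*}
By \eqref{Fbounds}, $\cB^*$ maps $H^2$ to $L^2$ and $H^3$ to $H^1$ with norm at most $CT^\star$. Also $\|\Psi\varphi-\psi\varphi\|_{H^2}\ls K^{-1}\|\varphi\|_{H^3}$. The right side is therefore at most $CT^\star(K^{-1}\|w_1\|+\|e\|)$ in absolute value. At the initial time,
\[
|\br{w_1(0),\varphi(0)}|=|\br{(I-P)U(0),(I-P)\psi P\varphi(0)}|\ls T^\star K^{-s-1}.
\]
Integrating and using \eqref{e}, we obtain $\|w_1(t_1)\|_{H^{-3}}\ls T^\star K^{-1/2}\lambda$. Finally, $\Psi$ is bounded on $H^{-3}$.
\end{proof}

\begin{lem}\label{lem:w2}
One can choose $\kappa=CT^\star$, independently of $S$, so that $w_2$ exists as long as \eqref{Ssmall} holds and satisfies
\[
\|w_2\|\le\lambda,\qquad \|\cM\cK W_2\|_{5,\omega}\le\lambda/T .
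\]
\end{lem}

\begin{proof}
Let $n(t)=\sup_{[0,t]}(\|w_2\|+\|W_2\|_-)$, and argue as long as $n\le\lambda$. Then $[H]\ls T^\star\lambda$ and $\|H\|_{H^2}\ls K^2\lambda$. By \eqref{p2} and \eqref{lambda},
\[
[\cQ_\#(H,H)]\ls T^\star K^{-1/2}\lambda .
\]
Apply \eqref{K1} to $W_1$ with $r=K^{-1/12}$, and to $e$ with $r=1$. With Lemma \ref{lem:w1}, \eqref{e} and \eqref{K2}, this gives
\[
\Big(\int_0^t\|\Sigma\|_\dagger^2\Big)^{1/2}\ls T^\star\big(\kappa^{-1}n(t)+K^{-1/12}\lambda\big).
\]
Testing \eqref{w2} with $w_2$, we find
\[
\ddt\|w_2\|^2+\cD(W_2)\ls T^{-1}\|w_2\|^2+T\|\Sigma\|_\dagger^2+T\|\cQ_\#(H,H)\|^2 .
\]
By \eqref{B}, we also have
\[
\|\pa_tW_2\|_-\ls\cD(W_2)^{1/2}+T^\star\|w_2\|+\|\Sigma\|_\dagger+[\cQ_\#(H,H)] .
\]
Integrating these two inequalities yields $n\le CT^\star(\kappa^{-1}n+K^{-1/12}\lambda)$, where neither the constant nor the exponent depends on $\kappa$. Take $\kappa$ equal to twice this factor $CT^\star$. Then $n\ls T^\star K^{-1/12}\lambda$, so that $n\le\lambda/2$ and the continuity argument closes. Finally, \eqref{K2} gives
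\[
\|\cM\cK W_2\|_{5,\omega}\ls\kappa^5T^\star n\ls T^\star K^{-1/12}\lambda,
\]
which is at most $\lambda/T$ under \eqref{cond}.
\end{proof}

\subsection{Construction of the forcing and conclusion}

For $\tau>0$, put $S=0$ on $[0,\tau]$ and
\[
S(t)=(\cM\cK W_2)(t-\tau)\qquad\text{for }t>\tau .
\]
This forcing is supported in $\overline B_{R+1}$. By Lemma \ref{lem:w2}, if it is defined and satisfies \eqref{Ssmall} on $[0,j\tau]$, then the same is true on $[0,(j+1)\tau]\cap[0,T]$. After finitely many steps, all the functions above are defined on $[0,T]$.

Let $\tilde f_\tau$ be the resulting function $\tilde f$. We have $\|\Psi U-\psi U\|\ls K^{-s}+K^{-4}\delta T^\star\ls\lambda$. Proposition \ref{prop:forced} and Lemmas \ref{lem:w1} and \ref{lem:w2} then give
\[
\|\tilde f_\tau-f\|_{L^2(\R^3)}\le\|\Psi U-\psi U\|+\|w_1\|+\|w_2\|+\|g\|+\|(1-\zeta)f\|\ls\delta,
\]
uniformly in $\tau$. By \eqref{almost},
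\[
\tilde f_\tau(t)=P(\psi f_0)+\int_0^t\Psi\cQ_\#(\Psi\tilde f_\tau,\Psi\tilde f_\tau)-\Psi\int_{(t-\tau)_+}^t\cM\cK W_2,
\]
and the last term is $O(\tau)$. The functions $\tilde f_\tau$ are bounded and equicontinuous, with values in a space of finite dimension. Along a sequence $\tau\to0$, they converge uniformly on $[0,T]$ to a solution of \eqref{scheme}. This solution is unique, and it satisfies \eqref{main}. \qed

\section{Proof of Theorem \ref{thm:sharp}: optimality}\label{sec:5}

In this section $S=0$, so that $\bar f=f^R$ and $F=\psi f^R$. As long as $F$ is elliptic, \eqref{cons} and \eqref{kato} give $u\ge0$ and $\int u\chi=\int f_0\chi$. The next lemma reduces the statements about $N\to\infty$ to statements about $f^R$.

\begin{lem}\label{lem:limit}
Suppose that $f^R\in L^\infty(0,t_1;H^5)$ and that $F$ is elliptic on $[0,t_1]$. Then $f^{R,N}$ exists on $[0,t_1]$ for large $N$, and $f^{R,N}\to f^R$ in $L^\infty(0,t_1;L^2)$.
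\end{lem}

\begin{proof}
Here constants may depend on $R$ and $t_1$, so that $[\cdot]$ is equivalent to $\|\cdot\|$. By Lemma \ref{lem:reg}, $F\in L^2(0,t_1;H^6)$. Hence $U=\psi^{2R}u$ is bounded in $H^4$, and $\|e\|_{H^i}\ls K^{i-4}$. The function $w=f^{R,N}-\Psi U$ solves
\[
\pa_tw=\Psi\big((\cB+\cK)H+\cQ_\#(H,H)\big),\qquad H=\Psi w+e .
\]
Since $F\ge0$, we have $\br{\cB\Psi w,\Psi w}\le-\cD(\Psi w)$. Estimating $\cB e$ as in Lemma \ref{lem:w1}, and using \eqref{p2} and the boundedness of $\cK$ on $L^2$, we get
\[
\ddt\|w\|^2\ls\|w\|^2+K^{-6}+K^2(\|w\|+K^{-4})^2\|w\|,\qquad \|w(0)\|\ls K^{-5}.
\]
Thus $\|w\|\ls K^{-3}$ for large $K$. Finally, $\|\Psi U-f^R\|\ls K^{-4}$.
\end{proof}

\subsection{Loss of accuracy at exponential times}

Let $\Phi=\Lambda\wei^{-6}$, where $\Lambda$ is chosen so that $\mu\le\Phi/2$. Let $\eps_0$ be a small absolute constant. Choose $t_0$ such that $f\le\frac34\Phi$ and $\|f-\mu\|\le\eps_0$ for $t\ge t_0$. On $[0,t_0+1]$, Proposition \ref{prop:forced} gives $\|\wei^6g\|_{L^\infty}\ls R^{5/2-l}$. Hence, for large $R$, the inequalities
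\begin{equation}\label{trap}
F<\Phi,\qquad \|f^R-\mu\|<2\eps_0
\end{equation}
hold on $[t_0,t_0+1]$. Let $[t_0,t_1)$ be the maximal interval on which $f^R$ exists and satisfies \eqref{trap}, with $F\ge0$.

On this interval $|F-\mu|\le\Phi$ and $\|F-\mu\|\le3\eps_0$. Interpolating between $L^2$ and $L^2_{17/4}$, we get $\|F-\mu\|_X\ls\eps_0^{1/17}$. So $F$ is elliptic, which preserves $F\ge0$, and $\int F\ge1/2$. By \eqref{c2} and \eqref{c3}, $|b[F]|\ls\wei^{-2}$.

\emph{The time $t_1$ is at most $e^{CR^2}$.} With $x=|v|/\wei$, the function \eqref{Xi} satisfies $\wei\,\Xi_\vartheta\ge c-Cx+c\vartheta x^2$. This is bounded below by a positive constant if $\vartheta$ is now chosen large. Therefore
\[
\ddt\int_{B_R}u\,e^{\vartheta|v|^2}=\vartheta\int F\,e^{\vartheta|v|^2}\,\Xi_\vartheta\ge c\int F\wei^{-1}\ge c .
\]
The integral on the left lies between $0$ and $e^{\vartheta R^2}$, because $u\ge0$ has mass one. Hence $t_1\le t_0+Ce^{\vartheta R^2}$. By \eqref{t1} and Lemma \ref{lem:reg} with $w=f^R$, the solution stays bounded in $H^5$ up to $t_1$. It therefore continues beyond $t_1$.

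\emph{The first inequality in \eqref{trap} still holds at $t_1$.} By \eqref{c1} and \eqref{c2},
\[
\cQ(F,\Phi)=\Phi\big(-6\wei^{-2}\tr A[F]+48\wei^{-4}A[F]v\cdot v+8\pi F\big)<0\qquad\text{for }|v|\ge\rho_2,
\]
where $\rho_2$ does not depend on $\eps_0$. Suppose that $F(t_1,v)=\Phi(v)$ at such a point. Then $\psi(v)>0$, and
\[
0\le\pa_tF=\psi^2\cQ(F,F)\le\psi^2\cQ(F,\Phi)<0,
\]
which is impossible. On $B_{\rho_2+1}$ we have $\psi=1$, and $w=F-\mu$ solves
\[
\pa_tw=\na\cdot(A[F]\na w)-b[F]\cdot\na w+8\pi(F+\mu)w+A[w]:\na^2\mu .
\]
The coefficients are bounded and uniformly elliptic on this ball. Theorem \ref{thm:quoted}(5) on $[t_1-1,t_1]$ gives $|w(t_1)|\ls\eps_0^{1/17}$ on $B_{\rho_2}$. If $\eps_0$ is small, $F(t_1)<\Phi$ there as well.

By maximality, $\|f^R(t_1)-\mu\|=2\eps_0$. Hence $\|f^R(t_1)-f(t_1)\|\ge\eps_0$, and Lemma \ref{lem:limit} proves (i).

\subsection{Optimality of the exponents}

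Let $k_j=\psi^1(v)\cos(2^jv_1)$ and
\[
f_0=\mu+\eps\Big(\frac{\wei^{-m-3/2}}{\log(2+|v|^2)}+\sum_{j\ge1}\frac{2^{-js}}j\,k_j+h_0\Big).
\]
Here $h_0\in C_c^\infty$ is chosen so that the bracket is orthogonal to $\chi$. For $m\ge28$ and small $\eps$, this datum satisfies Assumption \ref{hyp}.

Since $u\ge0$, and $u=f_0$ outside $B_R$, conservation of energy gives
\begin{equation}\label{deficit}
\int(f-F)|v|^2\ge\int_{|v|>R}f_0|v|^2\ge\frac{cR^{-l}}{\log R}.
\end{equation}
By \eqref{closed} and Proposition \ref{prop:exact}, there is a time $t_L\in[R^{10},2R^{10}]$ at which $\beta+R^l\|G\|_*\ls R^{-5}$. At this time,
\[
\|G\|_X+\|(1-\zeta)f\|_{L^1_2}\ls R^{3/2}\|G\|_*+R^{3/2-l}\beta+e^{-cR^2}\ls R^{-l-3}.
\]
As $f-F=(1-\zeta)f-\Gamma_\theta-G$, \eqref{deficit} forces $|\theta|\ge cR^{-l}/\log R$. On $B_1$ we have $f^R-f=\Gamma_\theta+G$, and $\|\Gamma_\theta\|_{L^2(B_1)}\ge c|\theta|$. With Lemma \ref{lem:limit}, this proves the first bound in (ii).

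For the second, choose $j$ with $2\pi K\le2^j<4\pi K$. Since $\widehat{\psi^1}$ decays rapidly, $\br{f_0,k_j}\ge c\,2^{-js}/j$ for large $j$, while $\|Pk_j\|\ls2^{-j(s+1)}$ uniformly in $L$. Therefore
\[
\|f^{R,N}(0)-f_0\|\ge c\,\big(\br{f_0,k_j}-\br{\psi f_0,Pk_j}\big)\ge\frac{cK^{-s}}{\log K}.
\]
This completes the proof of Theorem \ref{thm:sharp}. \qed

\appendix
\section{Results quoted from the literature}\label{app}

\begin{thm}\label{thm:quoted}
Let $f_0$ satisfy Assumption \ref{hyp}.
\begin{enumerate}
\item Equation \eqref{landau} has a global nonnegative solution, unique in $L^\infty_{\rm loc}L^1_2\cap L^1_{\rm loc}L^\infty$. It is smooth for $t>0$ and conserves mass, momentum and energy. If $f(t_1)\in H^j_k$ with $j\ge2$ and $k\ge3$, then $f$ remains bounded in this space on an interval whose length depends only on $j$, $k$ and $\|f(t_1)\|_{H^j_k}$.
\item The Fisher information $\int|\na f|^2/f$ is finite at $t=0$ and nonincreasing. By Sobolev's inequality, $f$ is bounded in $L^3$.
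\item If $f_0\in L^1_\ell$ with $\ell>19/2$, then $\|f(t)\|_{L^1_\ell}\ls1+t$, and $\|f(t)-\mu\|_{L^1}^2\ls(1+t)^{-\varrho}$ for every $0<\varrho<\frac{2\ell^2-25\ell+57}{9(\ell-2)}$.
\item If $\Pi$ is the orthogonal projection in $L^2(\mu\,dv)$ on the span of the components of $\chi$, then
\[
-\br{\cL(\mu\phi),\phi}\ge c\int\mu\wei^{-1}|\phi-\Pi\phi|^2 .
\]
\item Let $w$ solve $\pa_tw=\na\cdot(\mathsf a\na w)+\mathsf b\cdot\na w+\mathsf c\,w+\mathsf s$ on $\mathcal O=(t_1-1,t_1]\times B_{\rho+1}$, with bounded coefficients and $\mathsf a$ uniformly elliptic. Then
\[
\|w(t_1)\|_{L^\infty(B_\rho)}\le C\big(\|w\|_{L^2(\mathcal O)}+\|\mathsf s\|_{L^\infty(\mathcal O)}\big),
\]
where $C$ depends only on $\rho$ and on the bounds for the coefficients.
\end{enumerate}
\end{thm}

Item (1) is proved in \cite{HJL}, with uniqueness from \cite{Fou}. Item (2) combines \cite[Lemma 1]{TV} and \cite{GS}. Item (3) is \cite[Theorem 2 and Lemma 8]{CDH}, together with the Csisz\'ar--Kullback--Pinsker inequality. These three items are also collected in \cite[Appendix A]{FGH}. Item (4) follows from \cite[Lemma 5 and Corollary 1]{Guo}, and item (5) is the local boundedness estimate of \cite[Chapter III, \S8]{LSU}.

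\begin{thebibliography}{99}
\bibitem{AGT} R. Alonso, I. M. Gamba and S. H. Tharkabhushanam, Convergence and error estimates for the Lagrangian-based conservative spectral method for Boltzmann equations, SIAM J. Numer. Anal. 56 (2018).
\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{CDH} K. Carrapatoso, L. Desvillettes and L. He, Estimates for the large time behavior of the Landau equation in the Coulomb case, Arch. Ration. Mech. Anal. 224 (2017).
\bibitem{CM} K. Carrapatoso and S. Mischler, Landau equation for very soft and Coulomb potentials near Maxwellians, Ann. PDE 3 (2017).
\bibitem{CM2} K. Carrapatoso and S. Mischler, The Landau equation in a domain, arXiv:2407.09031.
\bibitem{FGH} F. Filbet, Y. Gui and L.-B. He, Numerical analysis of the homogeneous Landau equation: approximation, error estimates and simulation, arXiv:2509.09276.
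\bibitem{FM} F. Filbet and C. Mouhot, Analysis of spectral methods for the homogeneous Boltzmann equation, Trans. Amer. Math. Soc. 363 (2011).
\bibitem{Fou} N. Fournier, Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential, Comm. Math. Phys. 299 (2010).
\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).
\bibitem{GH} Y. Gui and L.-B. He, Weighted error estimates for a Fourier spectral method of the spatially homogeneous non-cutoff Boltzmann equation, arXiv:2612.19723.
\bibitem{GHL} Y. Gui, L.-B. He and L. Liu, A Fourier spectral method for the cutoff Boltzmann equation: convergence analysis and numerical simulation, arXiv:2603.26220.
\bibitem{GS} N. Guillen and L. Silvestre, The Landau equation does not blow up, Acta Math. 234 (2025).
\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, Comm. Math. Phys. 231 (2002).
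\bibitem{HJL} L.-B. He, J. Ji and Y. Luo, Existence, uniqueness and smoothing estimates for spatially homogeneous Landau--Coulomb equation in $H^{-1/2}$ space with polynomial tail, arXiv:2412.07287.
\bibitem{HQY} J. Hu, K. Qi and T. Yang, A new stability and convergence proof of the Fourier--Galerkin spectral method for the spatially homogeneous Boltzmann equation, SIAM J. Numer. Anal. 59 (2021).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{PRT} L. Pareschi, G. Russo and G. Toscani, Fast spectral methods for the Fokker--Planck--Landau collision operator, J. Comput. Phys. 165 (2000).
\bibitem{PG} C. A. Pennie and I. M. Gamba, Convergence and error estimates for the conservative spectral method for Fokker--Planck--Landau equations, arXiv:2009.10352.
\bibitem{TV} G. Toscani and C. Villani, On the trend to equilibrium for some dissipative systems with slowly increasing a priori bounds, J. Stat. Phys. 98 (2000).
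\end{thebibliography}

\end{document}
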